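\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1}\par\smallskip\noindent}

\title{A Short Proof of the Optimal Bailout Rule\\ for Diversified Financial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator who rescues one firm also raises the value of every firm that holds its shares. How should a fixed budget be divided when rescues reinforce each other in this way? For equity networks with a block structure, Dasaratha, Venkatesh and Vohra showed that the regulator should top up one interval of firms in each block, with lengths set by Katz--Bonacich centralities. We give a short proof. The problem is equivalent to a convex program with one spillover constraint per block, and it is solved by adding these constraints with the centralities as weights. We also give elementary proofs of the limit theorems that carry the rule over to large random networks.
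\end{abstract}

\section{Introduction}

When firms own shares in one another, the cost of a default passes to the owners of the failed firm, and some of them may fail in turn. A rescue runs the same mechanism backwards. This makes it hard to decide whom to rescue, because the cash that a firm needs depends on who else is being saved. On general networks, versions of the problem are NP-hard; see Jackson and Pernoud (2024).

Dasaratha, Venkatesh and Vohra (2024), henceforth DVV, found a tractable case.\footnote{Numbering and comparisons refer to their preprint of June 2024. A later version is listed by the \emph{Review of Economic Studies}; we have not seen it.} They draw the cross-holdings of Elliott, Golub and Jackson (2014) from a stochastic block model and pass to a continuum of firms. Their main result, Theorem~4, identifies the optimal bailout in the continuum. Their Theorems~1 and~2 show that large random networks behave like the continuum. We reprove all three, and use none of their results in doing so.

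DVV reach the bailout rule in stages. They determine the shape of extremal equilibria by swapping firms, determine the shape of an optimal infusion by two exchange arguments, and then follow a marginal unit of cash through successive rounds of spillovers. We replace these stages by one observation. Spillovers depend on just two numbers per block, the cash it receives and the mass of its firms that are saved. Once those numbers are fixed, the cheapest firms to save are the richest ones and their cost is the area of a triangle. What remains is a small convex program. Solving it also gives a converse: whenever the prescribed intervals fit inside their blocks, the rule is the unique global optimum.

Several ingredients have precedents. Clearing payments were characterized by a mathematical program in Eisenberg and Noe (2001). Li and Pollak (2012) add cash injections to that program, and the threat index of Demange (2018) plays a role like that of our weights. Galeotti, Golub and Goyal (2020) subsidize an interval of marginal types in a network game, and Cianfanelli et al.\ (2026) approximate a threshold intervention problem by a linear program over types. The block formula~\eqref{income} and a version of our Proposition~\ref{p:largest} appear in the appendix of DVV. Concentration of equity valuations originates with Amelkin, Venkatesh and Vohra (2024), and entrywise bounds for the closely related PageRank vector are given by Avrachenkov et al.\ (2017) and Chen, Zhang and Rohe (2020). Bounding the inverse of $I-C$ with a positive test vector is a standard device for non-negative matrices; El Kaissi (2026, Proposition~7) uses the same test vector for sampled payment networks.

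The argument has three parts.
\begin{enumerate}
\item Valuations concentrate. It is enough to apply the random matrix to two fixed vectors, so a scalar tail bound replaces the matrix Bernstein inequality and the moment estimates of DVV.
\item The solvent firms form the largest set that can sustain itself. This comparison principle gives the cutoffs in the continuum and their convergence along sampled networks.
\item The same principle turns the bailout problem into a convex program, which one weighted sum solves.
\end{enumerate}

Section~\ref{s:sbm} states the concentration theorem and Section~\ref{s:graphon} sets up the continuum. Section~\ref{s:cash} proves the bailout rule, using only formula~\eqref{income} and Proposition~\ref{p:largest}. The other proofs are in the appendix.

\section{The Stochastic Block Model}\label{s:sbm}

There are $n$ firms in $m$ blocks. Block $k$ has $n_k\ge\sigma n$ members, where $m$ and $\sigma>0$ are fixed. For $i$ in block $k$ and $j$ in block $\ell$, let $A_{ij}$ be a Bernoulli variable with mean $g_{k\ell}$, independently over ordered pairs. Put $d_j=\sum_iA_{ij}$ and assume that its mean $\bar d_j$ is positive. For a fixed exposure $c\in(0,1)$, define
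\[
C_{ij}=\frac{cA_{ij}}{d_j},\qquad \bar C_{ij}=\frac{cg_{k\ell}}{\bar d_j},
\]
with $C_{ij}=0$ if $d_j=0$. Firm $i$ has endowment $e_i$, owns the share $C_{ij}$ of firm $j$, and loses $\beta>0$ if its value is below $v^*$. An equilibrium is thus a solution of
\[
V=e+CV-\beta\one_{\{V<v^*\}}.
\]
Inequalities between vectors or matrices are entrywise throughout.

\topic{Concentration}%
Suppose that a vector $\kappa\in\{0,1\}^n$ dictates which firms escape the loss. The resulting \emph{putative} valuations in the two networks are
\[
V(\kappa)=(I-C)^{-1}\bigl(e-\beta(\one-\kappa)\bigr),\qquad
\bar V(\kappa)=(I-\bar C)^{-1}\bigl(e-\beta(\one-\kappa)\bigr).
\]
Both inverses are non-negative, since the columns of $C$ and $\bar C$ sum to at most $c$.

\begin{thrm}\label{t:conc}
Let $e=e(n)$ and $\kappa=\kappa(n)$ be non-random, with $\|e\|_\infty$ bounded. Allow the $g_{k\ell}$ to vary with $n$, and suppose that $\psi=\min_j\bar d_j$ satisfies $\psi/\log n\to\infty$. Then, almost surely,
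\[
\|V(\kappa)-\bar V(\kappa)\|_\infty=O\bigl(\sqrt{\log n/\psi}\,\bigr).
\]
\end{thrm}

This contains Theorem~1 of DVV, in which the $g_{k\ell}$ are fixed. It also contains the extension in their appendix, in which the positive $g_{k\ell}$ may be as small as $n^{-a}$ with $a<1/2$. The proof applies $C-\bar C$ to $\bar V(\kappa)$, which measures the error, and to $(I-\bar C)^{-1}\one$, which limits how much the network can amplify it.

\section{The Graphon Model}\label{s:graphon}

From now on the $g_{k\ell}$ are fixed. Firms are the points of $(0,1]$, block $k$ is an interval $\BT_k=(t_{k-1},t_k]$ of length $s_k>0$, and $\lambda$ is Lebesgue measure. A firm $x\in\BT_k$ has endowment $e_x=f_k(x)$, where $f_k$ is bounded, continuously differentiable and strictly increasing. Set
\[
T_{k\ell}=\frac{cg_{k\ell}}{\sum_r g_{r\ell}s_r},\qquad D=\diag(s_1,\dots,s_m),\qquad M=T(I-DT)^{-1}.
\]
Every column of $DT$ sums to $c$, so $M$ exists and is non-negative. For an integrable function $b$, write $[b]\in\mathbb R^m$ for the vector of its integrals over the blocks.

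An \emph{infusion} is an integrable function $\iota\ge0$. An equilibrium after the infusion is an integrable solution of
\begin{equation}\label{equil}
v_x=e_x+\iota(x)+(T[v])_k-\beta\one_{\{v_x<v^*\}}\qquad(x\in\BT_k).
\end{equation}

\topic{Self-sustaining sets}%
Declare a measurable set $S$ solvent, so that the indicator in~\eqref{equil} becomes $\one_{S^c}$. Integration over the blocks gives $[v]=[e+\iota-\beta\one_{S^c}]+DT[v]$. The income $T[v]$ from cross-holdings is therefore
\begin{equation}\label{income}
h(S)=M\,[e+\iota-\beta\one_{S^c}].
\end{equation}
The firms that can reach the threshold on this income form the set
\[
\Phi(S)=\bigcup_k\{x\in\BT_k: e_x+\iota(x)+h_k(S)\ge v^*\}.
\]
Call $S$ \emph{self-sustaining} if $S\subseteq\Phi(S)$. In a finite network, use instead the map $\Phi_n(S)=\{i:e_i+(CV(\one_S))_i\ge v^*\}$.

\begin{prop}\label{p:largest}
For every infusion there is a maximal equilibrium. Its solvent set is a fixed point of $\Phi$ and contains every self-sustaining set. The same holds for $\Phi_n$ in a finite network.
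\end{prop}

\topic{Cutoffs and spillovers}%
Take $\iota=0$, and let $S^*$ and $h^*$ be the solvent set and the income at the maximal equilibrium. Since $S^*=\Phi(S^*)$, the solvent firms of block $k$ are those above a \emph{cutoff} $x_k^*\in[t_{k-1},t_k]$. At an interior cutoff,
\begin{equation}\label{cutoff}
f_k(x_k^*)+h_k^*=v^*.
\end{equation}

Let $\eta_k$ be the rate at which block $k$ loses solvent mass as its income falls from $h_k^*$. At an interior cutoff, $\eta_k=1/f_k'(x_k^*)$. By~\eqref{income}, a further mass $t$ of failures in block $\ell$ lowers $h_k$ by $\beta M_{k\ell}t$. So failures in block $\ell$ cause failures in block $k$ at the rate $B_{k\ell}$, where
\[
B=\beta\diag(\eta)M.
\]
This is the \emph{spillover matrix} of DVV, and the formula is their Theorem~3, since $M=(I-TD)^{-1}T$. The equilibrium is \emph{stable} if the $\eta_k$ are finite and $B$ has spectral radius less than one. The minimal equilibrium also has cutoffs, as the appendix shows. For it, $\eta_k$ is the rate at which solvent mass is gained as income rises.

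\topic{Sampled networks}%
Place $n$ firms at $0,\frac1{n-1},\dots,1$, give them the blocks and endowments of these points, and draw links as in Section~\ref{s:sbm}. (The point $0$ joins $\BT_1$, with endowment $f_1(0+)$.) At an extremal equilibrium, let $\overline i_k(n)$ be the highest insolvent firm of block $k$, or $t_{k-1}$ if there is none. Let $\underline i_k(n)$ be the lowest solvent one, or $t_k$ if there is none.

\begin{thrm}\label{t:cutoffs}
Suppose that the maximal (respectively, minimal) equilibrium of the graphon is stable. Then, at the maximal (respectively, minimal) equilibria of the sampled networks, $\overline i_k(n)$ and $\underline i_k(n)$ converge almost surely to its cutoff $x_k^*$, for every $k$.
\end{thrm}

This is Theorem~2 of DVV. One bound comes from following the cascade of failures for finitely many rounds. For the other, stability provides a set slightly smaller than $S^*$ that sustains itself with room to spare.

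\section{Cash Infusions}\label{s:cash}

The regulator chooses an infusion with $\int\iota=K>0$ to maximize the mass of solvent firms at the maximal equilibrium. This is the same as maximizing total value, because integrating~\eqref{equil} gives $(1-c)\int v=\int e+K-\beta\lambda\{v<v^*\}$.

\topic{The optimal rule}%
As in DVV, let each $f_k$ be linear with slope $a_k>0$, and let the maximal equilibrium before the infusion be stable with interior cutoffs. Then $B_{k\ell}=\beta M_{k\ell}/a_k$. The Katz--Bonacich centralities of the blocks are the entries of
\[
\pi^\top=\one^\top(I-B)^{-1}\ge\one^\top.
\]
Call an infusion \emph{interior} if it leaves a positive mass of insolvent firms in every block. Proposition~\ref{p:support} below derives this property from the condition on supports stated by DVV.

\begin{thrm}\label{t:main}
Exactly one positive vector $y$ satisfies
\begin{equation}\label{rule}
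\frac{\beta/(a_ky_k)+1}{\beta/(a_{k'}y_{k'})+1}=\frac{\pi_{k'}}{\pi_k}\quad\text{for all }k,k',
\qquad \frac12\sum_ka_ky_k^2=K.
\end{equation}
Define
\[
\delta=(I-B)^{-1}B\Bigl(y_k+\frac{a_ky_k^2}{2\beta}\Bigr)_{k=1}^m,\qquad
\BI_k=[x_k^*-\delta_k-y_k,\;x_k^*-\delta_k].
\]
An interior optimal infusion exists if and only if $\BI_k\subset\BT_k$ for every $k$. In that case the optimal infusion is unique up to null sets. It raises the endowment of every firm in $\BI_k$ to $e_{x_k^*-\delta_k}$, and pays nothing to the other firms.
\end{thrm}

We give the proof in full here, as it is the purpose of the paper.

\begin{proof}
\textbf{Step 1: a convex program.} For an infusion $\iota$ and a set $S$, put
\[
q=[\iota],\qquad u=[\one_S]-[\one_{S^*}],\qquad \Delta=B(u+q/\beta).
\]
Thus $q_k$ is the cash given to block $k$ and $u_k$ is its gain in solvent mass. The gain is at most $\bar u_k=x_k^*-t_{k-1}$. By~\eqref{income}, $h_k(S)=h_k^*+a_k\Delta_k$. By~\eqref{cutoff}, $S$ is then self-sustaining exactly when
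\begin{equation}\label{shortfall}
\iota(x)\ge a_k(x_k^*-\Delta_k-x)_+\qquad\text{for all $k$ and all }x\in S\cap\BT_k.
\end{equation}

Now fix $q\ge0$ and $0\le u\le\bar u$. This fixes $\Delta\ge0$ and the measure of each $S\cap\BT_k$. The right side of~\eqref{shortfall} is non-increasing in $x$. Its integral over $S\cap\BT_k$ is therefore least for the top interval $(x_k^*-u_k,t_k]$, where it equals $\frac12a_k(u_k-\Delta_k)_+^2$. If $u_k>\Delta_k$, it is strictly decreasing near the left end of that interval, so the minimizing set is unique up to null sets. Cash beyond this minimum can be placed anywhere in the block. Hence $(u,q)$ comes from an infusion and a self-sustaining set if and only if $\frac12a_k(u_k-\Delta_k)_+^2\le q_k$ for all $k$, that is,
\begin{equation}\label{constraint}
u\le r(q)+B(u+q/\beta),\qquad\text{where } r_k(q)=\sqrt{2q_k/a_k}.
\end{equation}
Let $P$ be the set of pairs $(u,q)\ge0$ that satisfy~\eqref{constraint} and $\one^\top q=K$. It is convex because each $r_k$ is concave. The set $S^*$ remains self-sustaining after any infusion, so the maximal equilibrium always has $u\ge0$. By Proposition~\ref{p:largest}, the regulator's problem is exactly to
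\begin{equation}\label{program}
\text{maximize }\one^\top u\ \text{ over }(u,q)\in P\ \text{ subject to }u\le\bar u.
\end{equation}

\textbf{Step 2: the maximum over $P$.} Write~\eqref{constraint} as $(I-B)(u+q/\beta)\le r(q)+q/\beta$ and multiply by the positive vector $\pi^\top$. This gives
\begin{equation}\label{bound}
\one^\top u+K/\beta\le\sum_k\pi_k\bigl(r_k(q)+q_k/\beta\bigr).
\end{equation}
Equality holds if and only if~\eqref{constraint} binds in every block, which happens for exactly one $u$, namely
\[
u=r(q)+(I-B)^{-1}B\bigl(r(q)+q/\beta\bigr)\ge0.
\]
The right side of~\eqref{bound} is strictly concave in $q$. Its $k$th partial derivative is $\pi_k\bigl(1/(a_kr_k(q))+1/\beta\bigr)$, which tends to infinity as $q_k\to0$. So it has a unique maximizer $q^\circ$ on the simplex $\{q\ge0:\one^\top q=K\}$, and $q^\circ$ is the only positive point of the simplex at which these derivatives are all equal. In terms of $y=r(q^\circ)$, that condition is~\eqref{rule}. Thus $\one^\top u$ has a unique maximizer on $P$, namely $(u^\circ,q^\circ)$ with $u^\circ=y+\delta$. At this point $\Delta=\delta$.

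\textbf{Step 3: the cap.} Note that $\BI_k\subset\BT_k$ if and only if $u_k^\circ<\bar u_k$. An interior optimal infusion gives a solution of~\eqref{program} with $u<\bar u$. This is a local, hence global, maximizer of a linear function on the convex set $P$. So it equals $(u^\circ,q^\circ)$, and $u^\circ<\bar u$.

Conversely, if $u^\circ<\bar u$, then $(u^\circ,q^\circ)$ is the only solution of~\eqref{program}. Optimal infusions therefore exist and are interior. For any of them, $u_k^\circ-\delta_k=y_k>0$, and $q_k^\circ=\frac12a_ky_k^2$ is exactly the least cost found in Step~1. Up to null sets, then, the solvent set consists of the top intervals, \eqref{shortfall} is an equality on it, and $\iota$ vanishes off it. This is the stated rule.
\end{proof}

\topic{The hypotheses}%
Stability is in fact automatic here. If $B$ had spectral radius at least one, the Perron--Frobenius theorem would give a non-zero $u$ with $0\le u\le\bar u$ and $u\le Bu$. Then~\eqref{constraint}, whose derivation did not use stability, would hold with $q=0$. This would give a self-sustaining set larger than $S^*$ at no cost.

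DVV assume that the support of the optimal infusion is interior in each block. Their proof takes this to imply that each block retains insolvent firms, which is our hypothesis. The implication is correct unless every firm is saved.

\begin{prop}\label{p:support}
Suppose that an optimal infusion leaves a positive mass of firms insolvent, and that in each block its essential support is non-empty and interior. Then the infusion is interior.
\end{prop}

The case in which every firm is saved has to be excluded from any statement of the rule, as a single block shows.

\begin{example}
Let $m=1$, so that $B$ is the number $b=\beta c/((1-c)a)$. Then $y=\sqrt{2K/a}$ and $\delta=\frac b{1-b}(y+K/\beta)$, and the rule is optimal whenever $y+\delta<x^*$. If instead $bK/\beta\ge x^*$, the right side of~\eqref{shortfall} vanishes for every $u\ge0$. Every infusion then saves every firm, so every infusion is optimal, whatever its support.
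\end{example}

\topic{Infusions in sampled networks}%
A slightly larger budget per firm achieves the same outcome in a large sampled network. This recovers Proposition~4 of DVV, and it needs neither linearity nor stability.

\begin{prop}\label{p:finite}
Let an infusion with budget $K$ have solvent set $S$ at the maximal equilibrium, and let $\epsilon>0$. There are non-random payments in the sampled networks, of total at most $(K+\epsilon)n$, under which the fraction of firms solvent at the maximal equilibrium has lower limit at least $\lambda(S)$ almost surely.
\end{prop}

\section{Conclusion}

In a block network, the rest of the economy feels a bailout only through the cash and the solvent mass in each block. With linear endowments the attainable values of these totals form a convex set, and the centralities are the multipliers of its spillover constraints. The program~\eqref{program} remains exact for budgets that rescue entire blocks, where the explicit rule no longer applies.

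\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Amelkin, V., S. Venkatesh and R. Vohra (2024): ``Contagion and equilibria in diversified financial networks,'' \emph{Journal of Economic Theory}, article 105819.
\item Avrachenkov, K., A. Kadavankandy, L. Ostroumova Prokhorenkova and A. Raigorodskii (2017): ``PageRank in undirected random graphs,'' arXiv:1703.08057.
\item Boucheron, S., G. Lugosi and P. Massart (2013): \emph{Concentration Inequalities}, Oxford University Press.
\item Chen, F., Y. Zhang and K. Rohe (2020): ``Targeted sampling from massive block model graphs with personalized PageRank,'' \emph{Journal of the Royal Statistical Society B}, 82; arXiv:1910.12937.
\item Cianfanelli, L., S. Messina, G. Como and F. Fagnani (2026): ``Optimal interventions on the linear threshold model in large-scale networks,'' arXiv:2605.11337.
\item Dasaratha, K., S. S. Venkatesh and R. Vohra (2024): ``Optimal bailouts in diversified financial networks,'' arXiv:2406.12818.
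\item Demange, G. (2018): ``Contagion in financial networks: A threat index,'' \emph{Management Science}, 64, 955--970.
\item Eisenberg, L. and T. H. Noe (2001): ``Systemic risk in financial systems,'' \emph{Management Science}, 47, 236--249.
\item El Kaissi, H. (2026): ``Strategic repayment on graphons: Which payment freezes survive network sampling,'' arXiv:2611.38328.
\item Elliott, M., B. Golub and M. O. Jackson (2014): ``Financial networks and contagion,'' \emph{American Economic Review}, 104, 3115--3153.
\item Galeotti, A., B. Golub and S. Goyal (2020): ``Targeting interventions in networks,'' \emph{Econometrica}, 88, 2445--2471; arXiv:1710.06026.
\item Jackson, M. O. and A. Pernoud (2024): ``Credit freezes, equilibrium multiplicity, and optimal bailouts in financial networks,'' \emph{Review of Financial Studies}, 37, 2017--2062.
\item Li, Z. and I. Pollak (2012): ``Sparsifying defaults: Optimal bailout policies for financial networks in distress,'' arXiv:1209.3982.
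\end{list}

\appendix
\section{Omitted Proofs}

We use the scalar Bernstein inequality (Boucheron, Lugosi and Massart, 2013, Chapter~2). If $X$ is a sum of independent variables, each within $L$ of its mean, and $\operatorname{Var}X\le\nu$, then
\[
\Pr\bigl(|X-\mathbb EX|>\epsilon\bigr)\le2\exp\Bigl(-\frac{\epsilon^2}{2\nu+2L\epsilon/3}\Bigr).
\]

\begin{proof}[Proof of Theorem~\ref{t:conc}]
The entries of $\bar C$ are at most $c/(\sigma n)$ and its columns sum to $c$. So the entries of $\bar C^p$ are at most $c^p/(\sigma n)$ for $p\ge1$, and $w=(I-\bar C)^{-1}\one$ has entries between $1$ and $1/(\sigma(1-c))$. In particular $\|\bar V(\kappa)\|_\infty$ is bounded.

Put $\epsilon_n=3\sqrt{\log n/(\sigma\psi)}$. We claim that, for any non-random vectors $z=z(n)$ with $\|z\|_\infty$ bounded,
\begin{equation}\label{onevector}
\|(C-\bar C)z\|_\infty=O(\epsilon_n)\quad\text{almost surely.}
\end{equation}
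By linearity we may take $z\in[0,1]^n$. Each of the $2n$ variables
\[
d_j/\bar d_j\qquad\text{and}\qquad X_i=\sum_j cA_{ij}z_j/\bar d_j
\]
is a sum of independent terms in $[0,1/\psi]$. The means are $1$ and $(\bar Cz)_i$, both at most $1/\sigma$, so the variances are at most $1/(\sigma\psi)$. Once $\epsilon_n\le1$, each variable misses its mean by more than $\epsilon_n$ with probability at most $2\exp(-\sigma\psi\epsilon_n^2/3)=2n^{-3}$. By the Borel--Cantelli lemma, almost surely none does so for large $n$. Then, uniformly in $i$,
\[
(Cz)_i=(1+O(\epsilon_n))X_i=(\bar Cz)_i+O(\epsilon_n),
\]
which proves~\eqref{onevector}.

Taking $z=w$ gives $(I-C)w=\one-(C-\bar C)w\ge\frac12\one$ for large $n$. Hence $(I-C)^{-1}\one\le2w$, and the non-negative matrix $(I-C)^{-1}$ has bounded row sums. Now take $z=\bar V(\kappa)$ and use the identity
\[
V(\kappa)-\bar V(\kappa)=(I-C)^{-1}(C-\bar C)\bar V(\kappa).\qedhere
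\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:largest}]
The maps $h$ and $\Phi$ are monotone. Let $S_0$ be the set of all firms and $S_{j+1}=\Phi(S_j)$. These sets decrease to a set $S_\infty$, and by induction each contains every self-sustaining set. Since $h(S_j)\downarrow h(S_\infty)$ and $\Phi$ is defined by weak inequalities, $\Phi(S_\infty)=S_\infty$. So the valuations obtained by declaring $S_\infty$ solvent are at least $v^*$ on $S_\infty$ and below $v^*$ elsewhere, and they form an equilibrium. It is maximal, because the solvent set of any equilibrium is self-sustaining and valuations increase with the solvent set. The same argument applies to $\Phi_n$.
\end{proof}

The next lemma says that~\eqref{income} also gives the limiting income in the sampled networks.

\begin{lemma}\label{l:income}
Let $b$ be Riemann integrable on $[0,1]$, and regard it also as a vector indexed by the sampled firms. Almost surely, $(C(I-C)^{-1}b)_i-(M[b])_k\to0$, uniformly over $k$ and the firms $i$ of block $k$.
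\end{lemma}

\begin{proof}
Since $C(I-C)^{-1}=(I-C)^{-1}-I$, Theorem~\ref{t:conc} with $e=b$ and $\kappa=\one$ lets us replace $C$ by $\bar C$. Summing over blocks, as in the derivation of~\eqref{income}, gives $(\bar C(I-\bar C)^{-1}b)_i=(M_n[b]_n)_k$. Here $M_n$ is $M$ with each $s_\ell$ replaced by $n_\ell/n$, and $[b]_n$ lists the sums of $b_j/n$ over the blocks. Finally, $M_n\to M$ and $[b]_n\to[b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cutoffs}]
Consider first the maximal equilibrium. For $\alpha\in\mathbb R^m$ let
\[
S(\alpha)=\bigcup_k\{x\in\BT_k:f_k(x)+\alpha_k\ge v^*\},\qquad F(\alpha)=h(S(\alpha)).
\]
The $f_k$ are strictly increasing, so the cutoffs of $S(\alpha)$ depend continuously on $\alpha$, and $F$ is continuous and monotone. Also $\Phi(S(\alpha))=S(F(\alpha))$. Below, sets are restricted to the sampled firms, and ``eventually'' means almost surely for all large $n$. For fixed $\alpha$ and $\epsilon>0$, Lemma~\ref{l:income} with $b=e-\beta\one_{S(\alpha)^c}$ shows that eventually
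\begin{equation}\label{sandwich}
S(F(\alpha)-\epsilon\one)\subseteq\Phi_n(S(\alpha))\subseteq S(F(\alpha)+\epsilon\one).
\end{equation}
Let $S^n=\Phi_n(S^n)$ be the solvent set in the sampled network.

\emph{Upper bound.} Choose $\alpha^0$ so large that $S(\alpha^0)$ contains every firm, and set $\alpha^{j+1}=F(\alpha^j)$. This is the iteration in the proof of Proposition~\ref{p:largest}, so $\alpha^j\to h^*$. We claim that for each $j$ and $\epsilon>0$, eventually $S^n\subseteq S(\alpha^j+\epsilon\one)$. This is clear for $j=0$. Given the claim for $j$, choose $\epsilon'>0$ with $F(\alpha^j+\epsilon'\one)\le\alpha^{j+1}+\frac\epsilon2\one$. By~\eqref{sandwich}, eventually
\[
S^n=\Phi_n(S^n)\subseteq\Phi_n(S(\alpha^j+\epsilon'\one))\subseteq S(\alpha^{j+1}+\epsilon\one).
\]
The claim follows, and so for each $\epsilon>0$, eventually $S^n\subseteq S(h^*+\epsilon\one)$.

\emph{Lower bound.} The matrix $J=\beta M\diag(\eta)$ has the same spectral radius as $B$, so $w=(I-J)^{-1}\one$ is positive. By~\eqref{income} and the definition of $\eta$, as $t\downarrow0$,
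\[
F(h^*-tw)=h^*-tJw+o(t)=(h^*-tw)+t\one+o(t).
\]
Fix a small $t>0$ and apply~\eqref{sandwich} with $\alpha=h^*-tw$ and $\epsilon=t/2$. It shows that $S(h^*-tw)$ is eventually self-sustaining in the sampled network, and hence contained in $S^n$.

Let $\epsilon$ and $t$ tend to zero along a sequence. The cutoffs of both bounding sets tend to $x^*$, which proves the theorem for the maximal equilibrium.

For the minimal equilibrium, replace $v^*$ by $v^*+\beta$ in the definitions of $\Phi$, $\Phi_n$ and $S(\alpha)$. The solvent set of any equilibrium now satisfies $\Phi(S)\subseteq S$, and every fixed point of $\Phi$ is the solvent set of an equilibrium; likewise for $\Phi_n$. Iterating $\Phi_n$ from the empty set reaches a fixed point $S^n$ that lies in every $S$ with $\Phi_n(S)\subseteq S$, so it gives the minimal equilibrium. In the graphon, choose $\alpha^0$ with $S(\alpha^0)$ empty. The bounded sequence $\alpha^1\le\alpha^2\le\cdots$ converges to a fixed point $h^*$ of $F$. If $\Phi(S)\subseteq S$, induction gives $h(S)\ge\alpha^j$ for all $j\ge1$, whence $S\supseteq S(h^*)$. So $S(h^*)$ gives the minimal equilibrium. The two bounds now follow as above, with the inclusions and the signs of $\epsilon$, $\epsilon'$ and $t$ reversed.
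\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:support}]
Let $S$ be the solvent set, and suppose that it contains almost all of block $k$. Firms arbitrarily close to $t_{k-1}$ are solvent and unpaid, so $f_k+h_k(S)\ge v^*$ throughout $\BT_k$. Withdraw the cash $q_k>0$ given to this block, and then pay an extra $T_{\ell k}q_k$ to every firm of block $\ell$, for each $\ell$.

With $E_k$ the $k$th unit vector, the block totals change by $-q_k(I-DT)E_k$. By~\eqref{income}, $h(S)$ changes by $-q_kTE_k$, which the extra payments exactly offset. So $S$ is still self-sustaining, and $(1-c)q_k$ of the budget is unspent. The amounts by which insolvent firms fall short are bounded, so this sum lifts a positive mass of them to the threshold. The result is a self-sustaining set of larger measure, contrary to optimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
In each block, replace $S$ by the top interval of the same measure, and call the result $S'$. The shortfall $(v^*-h_k(S)-f_k)_+$ is non-increasing, so its integral over $S'\cap\BT_k$ is at most its integral over $S\cap\BT_k$, which is at most $[\iota]_k$. Let $\iota'$ pay this shortfall on $S'$ and spread the rest of $[\iota]_k$ evenly over the block. The income~\eqref{income} is unchanged, so $S'$ is self-sustaining under the Riemann integrable infusion $\iota'$.

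Pay firm $i$ the amount $\iota'(i)+\epsilon/2$. The average payment tends to $K+\epsilon/2$, so the budget holds for large $n$; for the remaining $n$, pay nothing. By Lemma~\ref{l:income}, when $S'$ is declared solvent the incomes in block $k$ converge uniformly to a limit of at least $h_k(S)$. The margin $\epsilon/2$ therefore makes $S'$ eventually self-sustaining in the sampled network, and Proposition~\ref{p:largest} completes the proof.
\end{proof}

\end{document}
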